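\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\optcd}{\mathit{OPT}^{CD}}
\newcommand{\optstc}{\mathit{OPT}^{STC}}

\title{Cluster Deletion Is Within a Factor $3/2$\\ of Strong Triadic Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cluster deletion asks for the fewest edges whose removal leaves a disjoint union of cliques. Minimum weakness strong triadic closure is a relaxation of this problem: it asks for the fewest edges that meet every induced path on three nodes. Veldt (2022) proved that the two optima differ by at most a factor of $2$ and asked whether this can be tightened. We reduce the factor to $3/2$ for all graphs. The proof gives a deterministic, combinatorial, polynomial-time algorithm that turns any labeling with $w$ weak edges into a cluster deletion solution of cost at most $3w/2$. The algorithm returns the better of two clusterings, one obtained by hashing neighborhoods and one by growing cliques through local swaps.
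\end{abstract}

\section{Introduction}
Cluster deletion \citep{shamir2004} is the variant of correlation clustering in which every cluster must be a clique and the cost is the number of edges between clusters. A graph is a disjoint union of cliques exactly when it has no open wedge, that is, no induced path on three nodes. Every solution must therefore delete an edge from each open wedge of the input. Keeping only this requirement gives the \emph{minimum weakness strong triadic closure} problem (\textsc{minSTC}) of \citet{sintos2014}, in which the selected edges are called \emph{weak}. The problems differ because deleting an edge can open new wedges, whereas labeling it weak cannot. This paper concerns how far apart their optimal values, $\optcd$ and $\optstc$, can be.

\emph{Bounds on the gap.} \citet{gruttemeier2020} found a graph with $\optcd=\frac87\optstc$. \citet{veldt2022} showed that any feasible labeling can be rounded to a clustering at a loss of a factor $2$, so that $\optcd\le 2\,\optstc$. He used this to obtain the first combinatorial approximation algorithm for cluster deletion, and asked whether either bound can be tightened. To our knowledge, neither has been improved since.

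\emph{Pivot rounding.} Veldt's rounding discards the weak edges and runs the \textsc{Pivot} algorithm of \citet{ailon2008}, which repeatedly clusters a node with its remaining neighbors. This procedure can lose the full factor $2$. Take a complete graph on an even number $n$ of nodes, and label a perfect matching weak. There are $n/2$ weak edges, but any pivot cuts off its partner and deletes $n-1$ edges.

\textbf{The present work: rounding with neighborhood overlaps.}
We replace pivoting with two procedures that depend on how much the strong neighborhoods of two nodes overlap. The first assigns each node to the earliest member of its strong neighborhood in a random order. It handles edges with small overlap well, but cuts too many edges with large overlap. The second grows cliques by exchanging nodes with small overlap for nodes with large overlap, and has the opposite weakness. Balancing the two gives the following results.
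\begin{itemize}
\item Any feasible labeling with weak edge set $E_W$ can be rounded, deterministically and without linear programming, to a clustering that deletes at most $\frac32|E_W|$ edges (Theorem~\ref{thm:main}).
\item Every graph satisfies $\optstc\le\optcd\le\frac32\optstc$. An $\alpha$-approximate solution to either problem yields a $(3\alpha/2)$-approximate solution to the other (Corollary~\ref{cor:gap}).
\end{itemize}
We do not determine the exact worst-case ratio, which now lies between $8/7$ and $3/2$.

\section{Preliminaries and Related Work}
Let $G=(V,E)$ be a simple undirected graph with $n$ nodes. In a sum over a set of edges, each edge $(i,j)$ is counted once.

\textbf{Open wedges.} Three distinct nodes $(i,j,k)$ form an \emph{open wedge centered at $k$} if $k$ is adjacent to both $i$ and $j$, while $i$ and $j$ are not adjacent.

\subsection{Clustering and Labeling Objectives}
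A \emph{cluster deletion solution} is a partition $\mathcal C$ of $V$ into cliques of $G$. We write $\cost(\mathcal C)$ for the number of edges whose endpoints lie in different clusters, and $\optcd$ for the minimum cost.

An \emph{STC label set} is a set $E_W\subseteq E$ that contains an edge of every open wedge. Edges in $E_W$ are \emph{weak} and edges in $E_S=E\setminus E_W$ are \emph{strong}. The minimum size of an STC label set is $\optstc$. The edges deleted by a cluster deletion solution form an STC label set, so $\optstc\le\optcd$.

\subsection{Cluster Deletion and STC Connections}
The two optima coincide on cographs \citep{konstantinidis2018}. For general graphs, the results we improve are Theorem~4.4 and Corollary~4.5 of \citet{veldt2022}. \citet{balmaseda2024} sharpened the guarantees of Veldt's two cluster deletion algorithms from $4$ to $3$. Their analysis uses special properties of the labelings obtained from a maximal wedge packing or from an optimal fractional solution, and it does not reduce the factor $2$ between the optima.

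For cluster editing, where edges may also be added, \citet{veldt2022} proved a factor $2$ relative to the labeling problem \textsc{minSTC+}. \citet{adriaenstatti2026} improved that factor to $3/2$. Their theorem does not apply to cluster deletion, because its clusters need not be cliques.

Cluster deletion has a $2$-approximation based on linear programming \citep{veldt2018}, and this is optimal under the Unique Games Conjecture \citep{caoxu2026,azizeddin2026,adriaens2026}. Our result concerns the loss in rounding a labeling, and does not change this approximation threshold.

\subsection{Related Techniques}
Our first procedure is MinHash \citep{broder1997} applied to strong neighborhoods. It is also a random-order partition of the kind introduced by \citet{ckr2005}, which \citet{adriaens2026} recently analyzed for constrained correlation clustering. Our second procedure is a polynomial-time relative of repeatedly removing a maximum clique, a strategy that \citet{dessmark2007} showed to be a $2$-approximation. Its threshold exchanges resemble the persistency arguments of \citet{nemhauser1975} for fractional vertex packings.

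Within correlation clustering, similarity of neighborhoods is a familiar tool \citep[e.g.,][]{cohenaddad2021}. So are edge budgets \citep{vanzuylen2009} and the combination of two roundings with complementary guarantees \citep{cohenaddad2023}.

\section{Two Rounding Algorithms}
Fix an STC label set $E_W$. We define a budget for each edge and bound both algorithms in terms of the total budget. A large total makes the first algorithm cheap, and a small total makes the second one cheap. The lemmas in this section are proved in Appendix~\ref{app:proofs}.

\subsection{Overlaps and Budgets}
Let $N_i=\{i\}\cup\{j:(i,j)\in E_S\}$ be the closed strong neighborhood of $i$, and let $d_i=|N_i|$. Note that $j\in N_i$ if and only if $i\in N_j$. These sets always refer to the original graph, even after some nodes have been clustered. For nodes $i$ and $j$, define
\[
x_{ij}=\frac{|N_i\cap N_j|}{d_i},\qquad
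y_{ij}=\frac{2|N_i\cap N_j|}{d_i+d_j},\qquad
\rho_{ij}=\frac{d_i}{d_j}+\frac{d_j}{d_i}-2\ \ge 0 .
\]
The \emph{overlap} $x_{ij}\in[0,1]$ is not symmetric. Either $x_{ij}=x_{ji}=y_{ij}=0$, or all three are positive and $y_{ij}$ is the harmonic mean of $x_{ij}$ and $x_{ji}$.

Overlaps let us build new cliques from old ones. For a node $i$, a clique $B$ of $G$, and a threshold $\tau\in[0,1/2]$, let
\[
X(i,B,\tau)=\{j\in V: x_{ij}>1-\tau\}\ \cup\ \{j\in B: x_{ij}\ge\tau\}.
\]

\begin{lemma}\label{lem:cliques}
If $i\ne j$ and $N_i\cap N_j\neq\emptyset$, then $(i,j)\in E$. Consequently, every set $N_k$ and every set $X(i,B,\tau)$ is a clique of $G$.
\end{lemma}

For an edge $(i,j)\in E$, define
\begin{equation}\label{eq:budget}
s_{ij}=\frac{2}{2-y_{ij}}-\frac75\,y_{ij}-\frac3{10}(x_{ij}+x_{ji}),
\qquad
\beta_{ij}=\begin{cases}
s_{ij}+\frac3{10}\rho_{ij}&\text{if }(i,j)\in E_S,\\[2pt]
s_{ij}+\frac16&\text{if }(i,j)\in E_W.
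\end{cases}
\end{equation}
We call $\beta_{ij}$ the \emph{budget} of the edge. Budgets are used only in the analysis.

\subsection{Rounding by Hashing}
Algorithm~\ref{alg:hash} assigns each node to a center in its strong neighborhood. The nodes assigned to $k$ all lie in $N_k$, so the output is feasible by Lemma~\ref{lem:cliques}. Unlike a pivot, a node can act as a center after it has itself been assigned elsewhere.

\begin{algorithm}[ht]
\caption{$\textsc{HashRound}(G,E_W)$}\label{alg:hash}
\begin{algorithmic}
\STATE \textbf{Input:} Graph $G=(V,E)$ and STC label set $E_W$
\STATE \textbf{Output:} Partition of $V$ into cliques
\STATE Order $V$ uniformly at random
\STATE Assign each node $i$ to the first node of $N_i$ in this order
\STATE Return the partition that groups nodes assigned to the same center
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:hash}
The output $\mathcal C_1$ of Algorithm~\ref{alg:hash} satisfies
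\[
\mathbb E[\cost(\mathcal C_1)]\le\frac{13}{6}|E_W|-\sum_{(i,j)\in E}\beta_{ij}.
\]
\end{lemma}

Appendix~\ref{app:det} shows how to find an order that meets this bound deterministically.

\subsection{Rounding by Clique Swaps}
Algorithm~\ref{alg:swap} forms one cluster at a time. It keeps a clique $C$ among the unclustered nodes, and replaces it whenever one of the candidate sets $X(i,B,\tau)$ gives a larger clique. Lemma~\ref{lem:cliques} again guarantees feasibility.

\begin{algorithm}[ht]
\caption{$\textsc{SwapRound}(G,E_W)$}\label{alg:swap}
\begin{algorithmic}
\STATE \textbf{Input:} Graph $G=(V,E)$ and STC label set $E_W$
\STATE \textbf{Output:} Partition of $V$ into cliques
\STATE $U\gets V$, $\mathcal C\gets\emptyset$
\WHILE{$U\ne\emptyset$}
\STATE $C\gets\{v\}$ for an arbitrary $v\in U$
\WHILE{$|X(i,B,\tau)\cap U|>|C|$ for some $i\in C$, $B\in\{C\}\cup\{N_k:k\in N_i\}$, $\tau\in[0,1/2]$}
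\STATE $C\gets X(i,B,\tau)\cap U$
\ENDWHILE
\STATE $\mathcal C\gets\mathcal C\cup\{C\}$, $U\gets U\setminus C$
\ENDWHILE
\STATE Return $\mathcal C$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:swap}
The output $\mathcal C_2$ of Algorithm~\ref{alg:swap} satisfies
\[
\frac49\cost(\mathcal C_2)\le\sum_{(i,j)\in E}\beta_{ij}.
\]
\end{lemma}

The idea is that once $C$ is final, every candidate swap drops at least as many nodes as it adds. Averaging over swaps lets us charge each deleted edge partly to itself and partly to edges inside clusters, without exceeding any budget. Only $O(n)$ thresholds need to be tested for each $i$ and $B$, so the algorithm runs in polynomial time (Appendix~\ref{app:det}).

\section{Rounding Within a Factor $3/2$}
Taking the better of the two clusterings cancels the budgets.

\begin{theorem}\label{thm:main}
Given a graph $G$ and an STC label set $E_W$, a deterministic combinatorial algorithm finds, in polynomial time, a cluster deletion solution for $G$ with at most $\frac32|E_W|$ deleted edges.
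\end{theorem}
\begin{proof}
Let $\mathcal C_1$ be the output of the deterministic version of Algorithm~\ref{alg:hash}, and let $\mathcal C_2$ be the output of Algorithm~\ref{alg:swap}. Adding the bounds in Lemmas~\ref{lem:hash} and~\ref{lem:swap} gives
\[
\frac{13}{9}\min\{\cost(\mathcal C_1),\cost(\mathcal C_2)\}
\le\cost(\mathcal C_1)+\frac49\cost(\mathcal C_2)\le\frac{13}{6}|E_W|.
\]
The cheaper clustering therefore costs at most $\frac32|E_W|$.
\end{proof}

\begin{corollary}\label{cor:gap}
Every graph satisfies $\optstc\le\optcd\le\frac32\optstc$. An $\alpha$-approximate solution to either problem can be converted in polynomial time into a $(3\alpha/2)$-approximate solution to the other on the same graph.
\end{corollary}
\begin{proof}
The upper bound on $\optcd$ is Theorem~\ref{thm:main} applied to an optimal label set. An $\alpha$-approximate label set is rounded to a clustering of cost at most $\frac32\alpha\,\optstc\le\frac32\alpha\,\optcd$. Conversely, the edges deleted by an $\alpha$-approximate clustering form a label set of size at most $\alpha\,\optcd\le\frac32\alpha\,\optstc$.
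\end{proof}

For example, on split graphs cluster deletion is solvable in polynomial time \citep{bonomo2015}, while \textsc{minSTC} is NP-hard \citep{konstantinidis2020}. Corollary~\ref{cor:gap} gives a $3/2$-approximation for \textsc{minSTC} on this class.

\section{Discussion and Open Questions}
The supremum of $\optcd/\optstc$ lies in $[8/7,3/2]$, and its exact value remains open. We have no example on which our analysis is tight, and we have not found a graph with ratio above $8/7$.

The lower bound $8/7$ already holds for proper interval graphs. Take node classes $V_1,\dots,V_5$ of sizes $2,3,3,3,2$, and join two nodes when their class indices differ by at most $2$. This graph has $62$ edges, and the $21$ edges between classes at distance exactly $2$ form an STC label set. The only clique with more than eight nodes is $V_2\cup V_3\cup V_4$, and a clustering that uses it keeps at most $36+2=38$ edges. By convexity, every other clustering keeps at most $\binom82+\binom52=38$ edges. Hence $\optcd\ge24$, while $\optstc\le21$.

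Our analysis treats edges one at a time and links them only through counts of strong paths of length two. Constraints on the overlaps of three or more neighborhoods may give a smaller constant. Running time is a second open issue. Algorithm~\ref{alg:hash} takes linear time, but we have not optimized Algorithm~\ref{alg:swap} or evaluated it experimentally. Can a labeling be rounded within a factor below $2$ in nearly linear time?

\appendix
\section{Proofs for the Rounding Algorithms}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:cliques}}
\begin{proof}
Let $i\ne j$ and $k\in N_i\cap N_j$. If $k\in\{i,j\}$, then $(i,j)$ is a strong edge. Otherwise $(i,k)$ and $(j,k)$ are both strong, so $(i,j,k)$ is not an open wedge and $(i,j)\in E$. Any two nodes of $N_k$ have $k$ in their strong neighborhoods, so $N_k$ is a clique.

Now let $j$ and $\ell$ be distinct nodes of $X(i,B,\tau)$. If both lie in $B$, they are adjacent. Otherwise one of them, say $j$, has $x_{ij}>1-\tau$. Since $\tau\le1/2$, every member $\ell$ of $X(i,B,\tau)$ has $x_{i\ell}\ge\tau$. Thus $|N_i\cap N_j|+|N_i\cap N_\ell|>|N_i|$. It follows that $N_j\cap N_\ell\ne\emptyset$, and so $(j,\ell)\in E$.
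\end{proof}

\subsection{Proof of Lemma~\ref{lem:hash}}
\begin{proof}
We first prove two counting relations:
\begin{align}
\sum_{(i,j)\in E}(x_{ij}+x_{ji})&=2|E_S|+\sum_{(i,j)\in E_S}\rho_{ij},\label{eq:countx}\\
\sum_{(i,j)\in E}y_{ij}&\ge|E_S|.\label{eq:county}
\end{align}
Below, a sum over $i,j\in N_k$ runs over ordered pairs and includes $i=j$. We use that $x_{ii}=y_{ii}=1$, and that $x_{ij}=y_{ij}=0$ for distinct non-adjacent nodes, by Lemma~\ref{lem:cliques}.

\emph{Checking \eqref{eq:countx}.} Consider $\sum_{k\in V}\sum_{i,j\in N_k}1/d_i$. Each ordered pair $(i,j)$ occurs for $|N_i\cap N_j|$ values of $k$, so the sum equals $n+\sum_{(i,j)\in E}(x_{ij}+x_{ji})$. Summing over $j$ first shows that it also equals
\[
\sum_{k\in V}\sum_{i\in N_k}\frac{d_k}{d_i}=n+\sum_{(i,k)\in E_S}(2+\rho_{ik}).
\]

\emph{Checking \eqref{eq:county}.} For every node $k$, expanding the square gives
\[
0\le2\int_0^\infty\Big(\sum_{i\in N_k}e^{-td_i}-d_ke^{-td_k}\Big)^2dt
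=\sum_{i,j\in N_k}\frac{2}{d_i+d_j}-4\sum_{i\in N_k}\frac{d_k}{d_i+d_k}+d_k .
\]
Sum this over $k$. The first term sums to $n+2\sum_{(i,j)\in E}y_{ij}$. For the second term, exchanging the roles of $i$ and $k$ shows that
\[
\sum_{k\in V}\sum_{i\in N_k}\frac{d_k}{d_i+d_k}=\frac12\sum_{k\in V}d_k .
\]
Hence $n+2\sum_{(i,j)\in E}y_{ij}\ge\sum_kd_k=n+2|E_S|$, which is \eqref{eq:county}.

\emph{Bounding the cost.} Nodes $i$ and $j$ receive the same center exactly when the first node of $N_i\cup N_j$ lies in $N_i\cap N_j$. This has probability $|N_i\cap N_j|/|N_i\cup N_j|=y_{ij}/(2-y_{ij})$. An edge $(i,j)$ is therefore deleted with probability $2-2/(2-y_{ij})$. By \eqref{eq:budget}, \eqref{eq:countx} and \eqref{eq:county},
\begin{align*}
\mathbb E[\cost(\mathcal C_1)]+\sum_{(i,j)\in E}\beta_{ij}
&=\sum_{(i,j)\in E}\Big(2-\frac75y_{ij}-\frac3{10}(x_{ij}+x_{ji})\Big)
+\frac3{10}\sum_{(i,j)\in E_S}\rho_{ij}+\frac16|E_W|\\
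&\le2|E|-\frac75|E_S|-\frac35|E_S|+\frac16|E_W|
=\frac{13}{6}|E_W|.\qedhere
\end{align*}
\end{proof}

\subsection{Lower Bounds on the Budgets}
The proof of Lemma~\ref{lem:swap} compares budgets with the decreasing linear function
\[
f(x)=\frac{30-39x}{64}.
\]

\begin{lemma}\label{lem:ineq}
Let $(i,j)\in E$. Write $a=\min\{x_{ij},x_{ji}\}$, $b=\max\{x_{ij},x_{ji}\}$, $s=s_{ij}$ and $\beta=\beta_{ij}$. Then:
\begin{enumerate}
\item[(a)] $s\ge0$, and hence $\beta\ge0$;
\item[(b)] $s\ge f(a)+f(b)$;
\item[(c)] if the edge is weak, $\beta\ge f(a)+\frac{67}{576}+\frac3{10}(1-b)$;
\item[(d)] if the edge is strong, $\beta\ge f(a)+\frac{19}{576}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $N_i\cap N_j=\emptyset$, then the edge is weak, $a=b=0$ and $s=1$, and all claims hold. Assume from now on that $0<a\le b\le1$. Then $y=y_{ij}$ satisfies
\begin{equation}\label{eq:ybound}
y=\frac{2ab}{a+b}\le\frac{2a}{1+a}=2-\frac{2}{1+a}.
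\end{equation}
Define
\[
h(y)=\frac{(1-y)^2}{2-y}=\frac1{2-y}-y,\qquad
\phi(y)=\frac2{2-y}-\frac75y,\qquad
\delta=a+b-2y=\frac{(b-a)^2}{a+b},
\]
so that $s=2h(y)-\frac3{10}\delta=\phi(y)-\frac3{10}(a+b)$. Each decimal bound on a square root below can be verified by squaring.

\emph{Checking (a).} The function $h$ is decreasing on $[0,1]$, and $\delta$ is increasing in $b$ for $b\ge a$. By \eqref{eq:ybound},
\[
2h(y)\ge2h\Big(\frac{2a}{1+a}\Big)=\frac{(1-a)^2}{1+a}\ge\delta\ge0,
\]
so $s\ge0$.

\emph{Checking (b).} We have $h(y)-f(y)=\frac{(5y-2)^2}{64(2-y)}\ge0$. Therefore
\[
s\ge2f(y)-\frac3{10}\delta=f(a)+f(b)+\Big(\frac{39}{64}-\frac3{10}\Big)\delta\ge f(a)+f(b).
\]

\emph{Checking (c).} Since $\frac{39}{64}-\frac3{10}=\frac{99}{320}$, the claim is equivalent to
\[
T_W:=\phi(y)-\frac3{10}+\frac{99}{320}a\ \ge\ \frac{241}{576}.
\]
Write $\phi(y)=\frac2{2-y}+\frac{16}{15}(2-y)-\frac{32}{15}-\frac y3$, and apply \eqref{eq:ybound} to the last term. Two uses of the AM--GM inequality then give
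\begin{align*}
T_W&\ge\Big[\frac2{2-y}+\frac{16}{15}(2-y)\Big]+\Big[\frac2{3(1+a)}+\frac{99}{320}(1+a)\Big]-\frac{14}5-\frac{39}{64}\\
&\ge\sqrt{\frac{128}{15}}+\sqrt{\frac{33}{40}}-3.409375
>2.921+0.908-3.409375>0.419>\frac{241}{576}.
\end{align*}

\emph{Checking (d).} Here $\rho_{ij}=\frac ab+\frac ba-2$. With $\psi=\frac ab+\frac{b(1-a)}a$, the claim is equivalent to
\[
T_S:=\phi(y)-\frac35+\frac{99}{320}a+\frac3{10}\psi\ \ge\ \frac{289}{576}.
\]
Note that $\frac{289}{576}<0.50174$. By AM--GM,
\[
\phi(y)=\frac2{2-y}+\frac75(2-y)-\frac{14}5\ge\sqrt{\frac{56}5}-\frac{14}5>0.54664 .
\]

Suppose first that $a\le5/8$. AM--GM gives $\psi\ge2\sqrt{1-a}$. The function $\frac{99}{320}a+\frac35\sqrt{1-a}$ is concave and exceeds $0.56$ at both $a=0$ and $a=5/8$. Hence $T_S>0.54664-0.6+0.56=0.50664$.

Suppose now that $a\ge5/8$. Then $a^2+a\ge1$, so for $0<b\le1$,
\[
\frac{\partial\psi}{\partial b}=-\frac a{b^2}+\frac{1-a}a\le-a+\frac{1-a}a\le0 .
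\]
Thus $\psi$ is at least its value $a+\frac1a-1$ at $b=1$. By AM--GM once more,
\[
T_S>0.54664-0.9+\frac{39}{64}a+\frac3{10a}
\ge-0.35336+\sqrt{\frac{117}{160}}
>-0.35336+0.85513=0.50177 .
\]
In both cases $T_S>\frac{289}{576}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:swap}}
\begin{proof}
Let $\mu=4/9$. For $x\in[0,1]$, define
\begin{align*}
g(x)&=\min\{\mu,\max\{0,f(x)\}\}, & q(x)&=\mu-g(x)-g(1-x),\\
p(x)&=\min\{q(x),1/12\}, & r(x)&=\max\{0,q(x)-1/12\}.
\end{align*}
The function $g$ is nonincreasing, $q=p+r$, and each of $q,p,r$ takes the same value at $x$ and $1-x$. We also have $f(x)+f(1-x)=\frac{21}{64}=\mu-\frac{67}{576}$.

On $[0,3/13]$ we have $g(1-x)=0$, so $q=\mu-g$ is nondecreasing there, with $q(0)=0$. On $[3/13,1/2]$ we have $g(x)=f(x)$ and $g(1-x)=f(1-x)$, so $q$ equals the constant $67/576$. Hence $p$ and $r$ are continuous and nondecreasing on $[0,1/2]$ and vanish at $0$. The same is true of
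\[
F(\tau)=\frac{g(1-\tau)}{\tau}=\frac1{64}\max\Big\{0,\,39-\frac9\tau\Big\},\qquad F(0)=0.
\]
We can therefore view $F$, $p$ and $r$ as the distribution functions of three measures on $[0,1/2]$. Their total mass is
\[
F(1/2)+p(1/2)+r(1/2)=\frac{21}{64}+\frac{67}{576}=\mu .
\]

\emph{A random swap.} Fix a cluster $C$ of the output, let $U$ be the set of unclustered nodes just before $C$ is removed, and fix $i\in C$. Choose one of the three measures with probability proportional to its mass, and draw $\tau$ from that measure after normalizing it. Then choose the clique $B$ as follows:
\begin{itemize}
\item for $F$, let $B=N_k$, where $k\in N_i$ is uniform and independent of $\tau$;
\item for $p$, let $B=N_i$;
\item for $r$, let $B=C$.
\end{itemize}
Let $X=X(i,B,\tau)$. For a neighbor $j$ of $i$ in $G$, set $c_{ij}=\mu\Pr[j\notin X]$. We claim that
\begin{equation}\label{eq:charge}
c_{ij}=g(x_{ij})+p(x_{ij})\,\mathbf 1[(i,j)\in E_W]+r(x_{ij})\,\mathbf 1[j\notin C].
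\end{equation}
Write $x=x_{ij}$. For uniform $k\in N_i$, we have $\Pr[j\in N_k]=\Pr[k\in N_j]=x$. If $x\le1/2$, then $j\in X$ exactly when $j\in B$ and $\tau\le x$. Thus
\[
\mu-c_{ij}=xF(x)+p(x)\,\mathbf 1[(i,j)\in E_S]+r(x)\,\mathbf 1[j\in C].
\]
This gives \eqref{eq:charge}, since $xF(x)=g(1-x)=\mu-g(x)-p(x)-r(x)$. If $x>1/2$, then $j\notin X$ exactly when $j\notin B$ and $\tau\le1-x$. Thus
\[
c_{ij}=(1-x)F(1-x)+p(1-x)\,\mathbf 1[(i,j)\in E_W]+r(1-x)\,\mathbf 1[j\notin C].
\]
This is again \eqref{eq:charge}, since $(1-x)F(1-x)=g(x)$, $p(1-x)=p(x)$ and $r(1-x)=r(x)$.

\emph{Charging the deleted edges.} Every outcome $X$ is a candidate in the inner loop of Algorithm~\ref{alg:swap}. That loop has stopped, so $|X\cap U|\le|C|$, or equivalently $|X\cap(U\setminus C)|\le|C\setminus X|$. Also $i\in X$ always holds, because $i\in B$ and $x_{ii}=1$. Take expectations, multiply by $\mu$, and drop the non-neighbors of $i$ from the left side. This gives
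\[
\sum_{j\in U\setminus C:\ (i,j)\in E}(\mu-c_{ij})\ \le\ \sum_{j\in C\setminus\{i\}}c_{ij}.
\]
Now sum over all clusters $C$ and all $i\in C$. Each deleted edge appears once on the left, with $i$ as the endpoint that is clustered first. Each kept edge appears twice on the right. Therefore
\begin{equation}\label{eq:total}
\mu\cost(\mathcal C_2)\le\sum_{(i,j)\text{ deleted}}c_{ij}+\sum_{(i,j)\text{ kept}}(c_{ij}+c_{ji}).
\end{equation}
It remains to show that each edge contributes at most its budget to the right side. Fix an edge, and let $a,b,s,\beta$ be as in Lemma~\ref{lem:ineq}. Since $g$ is nonincreasing and $g\ge\min\{\mu,f\}$, every $x\in[a,1]$ satisfies
\begin{equation}\label{eq:mono}
g(x)\le\max\{0,f(a)\},\qquad
g(x)+q(x)=\mu-g(1-x)\le\max\Big\{0,\,f(a)+\frac{67}{576}\Big\}.
\end{equation}

\emph{Case 1: a deleted weak edge.} By \eqref{eq:charge}, the contribution is $g(x)+q(x)$ for some $x\in\{a,b\}$. It is at most $\beta$ by \eqref{eq:mono} and Lemma~\ref{lem:ineq}(a),(c).

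\emph{Case 2: a deleted strong edge.} For some $x\in\{a,b\}$, the contribution is
\[
g(x)+r(x)=\max\Big\{g(x),\,g(x)+q(x)-\frac1{12}\Big\}\le\max\Big\{0,\,f(a)+\frac{19}{576}\Big\},
\]
where we used \eqref{eq:mono}. It is at most $\beta$ by Lemma~\ref{lem:ineq}(a),(d).

\emph{Case 3: a kept strong edge.} The contribution is $g(a)+g(b)$. If $f(b)\ge0$, this is at most $f(a)+f(b)\le s\le\beta$ by Lemma~\ref{lem:ineq}(b). Otherwise $g(b)=0$, and $g(a)\le\max\{0,f(a)\}\le\beta$ by Lemma~\ref{lem:ineq}(a),(d).

\emph{Case 4: a kept weak edge.} The contribution is $g(a)+g(b)+p(a)+p(b)$, where $p(a)+p(b)\le1/6$. If $f(b)\ge0$, then $g(a)+g(b)\le f(a)+f(b)\le s$. If $f(a)\le0$, then $g(a)+g(b)=0\le s$. In either situation the contribution is at most $s+1/6=\beta$.

The remaining situation is $f(a)>0>f(b)$. Here $g(b)=0$, and the contribution is at most $f(a)+\frac1{12}+p(b)$. Set $t=1-b$. By Lemma~\ref{lem:ineq}(c), it suffices to show that
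\[
p(b)\le\frac{19}{576}+\frac3{10}t .
\]
If $t\ge0.18$, the right side exceeds $1/12$, and we are done. If $t\le0.18$, then $\frac{99}{320}t\le\frac{33}{576}$, and so
\[
p(b)\le q(b)=\mu-g(t)\le\max\Big\{0,\,\frac{39}{64}t-\frac{14}{576}\Big\}\le\frac{19}{576}+\frac3{10}t .
\]

Every edge thus contributes at most its budget to \eqref{eq:total}, which proves the lemma.
\end{proof}

\section{Deterministic Polynomial-Time Implementation}\label{app:det}
All sets $N_i$ and all overlaps can be computed once, in $O(n^3)$ time.

\textbf{Algorithm~\ref{alg:hash}.} We fix the order one node at a time by the method of conditional expectations. Given a prefix of the order, call a node $i$ \emph{assigned} if the prefix meets $N_i$. Consider an edge $(i,j)$. If both endpoints are assigned, we already know whether the edge is deleted. If exactly one is assigned, the edge will be deleted. If neither is assigned, the prefix avoids $N_i\cup N_j$, so the conditional probability of deletion is still $2-2/(2-y_{ij})$.

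The conditional expected cost can therefore be computed exactly in polynomial time. At each step we append a node that minimizes it. The conditional expectation never increases, so the final clustering satisfies the bound in Lemma~\ref{lem:hash}.

\textbf{Algorithm~\ref{alg:swap}.} For fixed $i$, every overlap $x_{ij}$ is a multiple of $1/d_i$. The set $X(i,B,\tau)$ is thus constant as $\tau$ ranges over $(\ell/d_i,(\ell+1)/d_i]\cap[0,1/2]$, for each integer $\ell\ge0$. When this interval is nonempty, it contains $(2\ell+1)/(2d_i)$. It therefore suffices to test the multiples of $1/(2d_i)$ in $[0,1/2]$.

One test of the inner loop condition then examines $O(n^3)$ sets, each in $O(n)$ time. Every successful test increases $|C|$, so a cluster of final size $m$ takes at most $m$ tests, including the last, unsuccessful one. There are at most $n$ tests in total, and a direct implementation runs in $O(n^5)$ time.

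\end{document}
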